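\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\mcD{{\mathcal D}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The cohomological width of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked how much of the cohomology of the torus $T^N$ must survive on some fiber of a continuous map $T^N\to\RR^q$. For $q=1$ we determine the total amount asymptotically. Every continuous function has a level set on which the restriction map has rank at least $2^{N-2}$, and there are functions for which this rank never exceeds $(1+o(1))2^{N-2}$. The lower bound, one quarter of the cohomology, holds on every compact connected Lie group.

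For arbitrary $q$ we solve the analogous problem for products of coordinate classes, up to a subexponential factor. On some fiber at least $2^{(h-o(1))N}$ of these products are nonzero, where $h$ is the binary entropy of $1/(q+1)$, and this exponent is optimal. This gives the optimal exponent for the rank among maps that are even in each coordinate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T^N$ denote the $N$-dimensional torus, and let $f\colon T^N\to\RR^q$ be continuous. Gromov \cite{Gro} proposed measuring a fiber of $f$ by the rank of the restriction map from the cohomology of $T^N$ to that of the fiber. The resulting waist problem is to decide how small all the fibers can be at once.

For $q=1$ and $k<N/2$, Gromov proved that on some level set the rank in degree $k$ is at least
\begin{equation}\label{eqn:gromov}
\Bigl(1-\frac{2k}{N}\Bigr)\binom Nk .
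\end{equation}
This estimate degenerates near the middle degree, where almost all of the cohomology lies. Even the sum of the numbers (\ref{eqn:gromov}) is only of order $2^N/\sqrt N$. It therefore leaves open whether a level set must carry a fixed proportion of the $2^N$-dimensional space $H^*(T^N)$.

A simple example suggests an answer. The function $\cos\theta_1$ has level sets made of parallel $(N-1)$-tori, and each of them carries exactly half of the cohomology. One might guess that no function does better. We will see that a fixed proportion does survive, but that the right proportion is one quarter. In higher codimension the analogous guess, $2^{N-q}$, is wrong by an exponential factor.

\begin{notation}
Cohomology is \v Cech cohomology with coefficients in a fixed field $\FF$. If $Z$ is a closed subset of a closed manifold $X$, then $\rk_k(Z)$ is the rank of $H^k(X)\to H^k(Z)$, and $\rk(Z)=\sum_k\rk_k(Z)$.

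We write $T^N=(\RR/2\pi\ZZ)^N$ and take the coordinates $\theta_i$ in $[-\pi,\pi]$. A map on $T^N$ is \emph{even} if it is unchanged by each of the $N$ reflections $\theta_i\mapsto-\theta_i$. Let $x_1,\dots,x_N\in H^1(T^N)$ be the coordinate classes. For $S\subset[N]=\{1,\dots,N\}$, let $x_S$ be the product of the $x_i$ with $i\in S$, in increasing order. It is the pullback of the top class of the coordinate torus $T^S$. For closed $Z\subset T^N$, set
$$\mcD(Z)=\{S\subset[N] : x_S|_Z\neq0\}.$$
Since the $x_S$ form a basis of $H^*(T^N)$, we have $\rk(Z)\le|\mcD(Z)|$.

If $\mcD$ is a family of subsets of $[N]$, then $\phi_k(\mcD)$ is the proportion of $k$-element sets that belong to $\mcD$. We write $\mu_p$ for the law of a random subset that contains each element independently with probability $p$. Finally, $h(p)=-p\log_2p-(1-p)\log_2(1-p)$.
\end{notation}

\subsection{Results}

The quantity we want to estimate is the following.

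\begin{definition}
For $q\geq1$, the \emph{total cohomological width} of $T^N$ over $\RR^q$ is
$$W_q(N)=\min_f\ \max_{y\in\RR^q}\ \rk\bigl(f^{-1}(y)\bigr),$$
where $f$ ranges over continuous maps $T^N\to\RR^q$. Restricting to even maps defines $W_q^{\rm ev}(N)$.
\end{definition}

Our first result settles the asymptotics of the width in codimension one.

\begin{theorem}\label{thm:one}
Let $G$ be a compact connected Lie group. Every continuous function $f\colon G\to\RR$ has a level set $Z$ with $\rk(Z)\geq\frac14\dim H^*(G)$. The constant $\frac14$ is optimal: for all large $N$,
$$\frac14\le\frac{W_1(N)}{2^N}\le\frac14+2N^{-1/3}.$$
\end{theorem}

In particular, the decay of the factor $1-2k/N$ in (\ref{eqn:gromov}) does not reflect the truth.

\begin{corollary}\label{cor:degrees}
Every continuous function on $T^N$ has a level set $Z$ such that, for all $k\le N/2$,
$$\rk_k(Z)\geq\Bigl(\frac14-e^{-2(N/2-k)^2/N}\Bigr)\binom Nk .$$
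\end{corollary}

Our second result holds in every codimension. It counts the coordinate products that survive on a fiber.

\begin{theorem}\label{thm:all}
For each $q\geq1$ there are constants $C_q,c_q>0$ such that the following hold for every continuous map $f\colon T^N\to\RR^q$.
\begin{enumerate}
\item Some fiber $Z$ has $\phi_k(\mcD(Z))\geq1-C_qk/N$ for all $1\le k\le N$.
\item If $0<\delta<1$ and $N$ is large in terms of $q$ and $\delta$, then some fiber $Z$ has $\phi_k(\mcD(Z))\geq c_q\delta^q$ for all $k\le(1-\delta)N/(q+1)$.
\item If $N$ is large in terms of $q$, then some fiber $Z$ has
$$\log_2|\mcD(Z)|\geq h\Bigl(\frac1{q+1}\Bigr)N-C_q\sqrt{N\log N}.$$
\end{enumerate}
On the other hand, there is an even map $T^N\to\RR^q$ such that $x_S$ vanishes on every fiber whenever $|S|>N/(q+1)$. Thus the range in (2) and the leading term in (3) are optimal.
\end{theorem}

\begin{corollary}\label{cor:even}
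Suppose that $\FF$ does not have characteristic $2$. For even maps, Theorem \ref{thm:all} holds with $\phi_k(\mcD(Z))$ replaced by $\rk_k(Z)/\binom Nk$ and $|\mcD(Z)|$ replaced by $\rk(Z)$. Consequently
$$\lim_{N\to\infty}W_q^{\rm ev}(N)^{1/N}=2^{h(1/(q+1))}=\frac{q+1}{q^{q/(q+1)}}.$$
\end{corollary}

There is also a consequence that does not mention cohomology.

\begin{corollary}\label{cor:cube}
Every continuous map $[0,1]^N\to\RR^q$ has a fiber that projects onto the whole face $[0,1]^S$ for at least $2^{(h(1/(q+1))-o(1))N}$ sets $S\subset[N]$. Here $q$ is fixed and $N\to\infty$. The exponent is optimal.
\end{corollary}

\begin{remark}
We do not determine $W_q(N)$ when $q\geq2$. For a general map, the nonzero classes found in Theorem \ref{thm:all} may satisfy linear relations on the fiber. We do not know whether $W_q(N)$ and $W_q^{\rm ev}(N)$ have the same exponential growth rate.
\end{remark}

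\subsection{Structure of the paper}

The lower bounds depend on only a few properties of cohomology, which we list as axioms in Section \ref{sec:axioms}. In Section \ref{sec:main} we derive the lower bounds from these axioms. Section \ref{sec:small} contains the maps that prove the upper bounds. In Section \ref{sec:proofs} we verify the axioms, and in Section \ref{sec:related} we compare our results and methods with earlier ones.

\section{The axioms}\label{sec:axioms}

Let $X$ be a nonempty compact Hausdorff space. The first set of axioms is used for $q=1$.

\begin{definition}\label{def:size}
A function $\nu$ from the closed subsets of $X$ to $[0,1]$ is a \emph{correlated size} if it has the following properties.
\begin{enumerate}
\item[(S1)] {\bf Monotonicity.} We have $\nu(\emptyset)=0$, and $\nu(Z')\le\nu(Z)$ if $Z'\subset Z$.
\item[(S2)] {\bf Continuity.} Every closed $Z$ has an open neighborhood $O$ such that $\nu(Z')\le\nu(Z)$ for all closed $Z'\subset O$.
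\item[(S3)] {\bf Covering.} If $A\cup B=X$, then $\nu(A)+\nu(B)\geq1$.
\item[(S4)] {\bf Correlation.} If $A\cup B=X$, then $\nu(A\cap B)\geq\nu(A)\nu(B)$.
\end{enumerate}
\end{definition}

The second set is used for arbitrary $q$. A family of sets is \emph{down-closed} if it contains every subset of each of its members.

\begin{definition}\label{def:system}
A \emph{support system} on $X$ assigns to each closed $Z\subset X$ a down-closed family $\mcD(Z)$ of subsets of $[N]$, with the following properties.
\begin{enumerate}
\item[(D1)] {\bf Continuity.} Every closed $Z$ has an open neighborhood $O$ such that $\mcD(Z')\subset\mcD(Z)$ for all closed $Z'\subset O$.
\item[(D2)] {\bf Gluing.} Let $(Z_v)$ be a finite family of closed sets whose interiors cover $X$. Let $S_v\subset[N]$ be sets such that $S_v\cap S_w=\emptyset$ whenever $v\ne w$ and $Z_v\cap Z_w\neq\emptyset$. Then $S_v\in\mcD(Z_v)$ for some $v$.
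\end{enumerate}
\end{definition}

The next theorem is proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:axioms}
If $G$ is a compact connected Lie group, then $\nu(Z)=\rk(Z)/\dim H^*(G)$ is a correlated size on $G$. The families $\mcD(Z)=\{S : x_S|_Z\ne0\}$ form a support system on $T^N$.
\end{theorem}

\begin{example}
Here are two illustrations of the axioms, followed by a warning.
\begin{description}
\item[Coordinate subtori] Let $A$ be a union of coordinate subtori of $T^N$ through the origin. Then $\nu(A)$ is the uniform measure of the down-closed family $\mcD(A)$. For two such sets, the inequality $\nu(A\cap B)\ge\nu(A)\nu(B)$ is the Harris--Kleitman inequality \cite{Har,Kle}. Axiom (S4) asks for the same conclusion for arbitrary closed sets that cover $X$.
\item[Disjoint labels] If all the sets $S_v$ are pairwise disjoint, then (D2) is the usual Lusternik--Schnirelmann lemma on cup products. The additional strength of (D2) is that a coordinate may be used many times, as long as it is used on disjoint sets.
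\item[Nonzero versus independent] On the diagonal circle in $T^N$, all $N$ coordinate classes are nonzero, but $\rk_1=1$. A lower bound for $|\mcD(Z)|$ is therefore not in general a lower bound for $\rk(Z)$.
\end{description}
\end{example}

\section{Main results}\label{sec:main}

In this section we prove the lower bounds, assuming Theorem \ref{thm:axioms}.

\subsection{Level sets}

\begin{proposition}\label{prop:quarter}
Let $\nu$ be a correlated size on $X$ and let $f\colon X\to\RR$ be continuous. Then $\nu(f^{-1}(t))\geq\frac14$ for some $t$.
\end{proposition}

\begin{proof}
Let $A_s=\{f\le s\}$ and $B_s=\{f\geq s\}$, and put $t=\inf\{s : \nu(A_s)\geq\frac12\}$. This number is finite, because $\nu(\emptyset)=0$ and hence $\nu(X)=1$ by (S3).

For $s>t$ we have $\nu(A_s)\geq\frac12$. By compactness, a given neighborhood of $A_t$ contains $A_s$ once $s$ is close enough to $t$. So $\nu(A_t)\geq\frac12$ by (S2). For $s<t$ we have $\nu(A_s)<\frac12$, and so $\nu(B_s)>\frac12$ by (S3). The same compactness argument gives $\nu(B_t)\geq\frac12$. Now apply (S4) to $A_t$ and $B_t$.
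\end{proof}

With Theorem \ref{thm:axioms}, this proves the lower bound in Theorem \ref{thm:one}. To pass between the measures $\mu_p$ and individual degrees, we use some standard estimates.

\begin{lemma}\label{lem:down}
Let $\mcD$ be down-closed, let $0<p\le\frac12$, and suppose $\mu_p(\mcD)\geq\epsilon>0$. Then:
\begin{enumerate}
\item $\phi_k(\mcD)\geq\epsilon-e^{-2(pN-k)^2/N}$ for $k\le pN$;
\item $\phi_k(\mcD)\geq1-\dfrac{2\ln(2/\epsilon)}{p}\cdot\dfrac kN$ for $1\le k\le N$;
\item $|\mcD|\geq\dfrac\epsilon2\Bigl(\dfrac p{1-p}\Bigr)^s2^{h(p)N}$, where $s=\sqrt{\frac N2\ln\frac2\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi_j=\phi_j(\mcD)$. These numbers are nonincreasing in $j$, and $\mu_p(\mcD)$ is the expectation of $\phi_{|S|}$ when $S$ has law $\mu_p$. Hoeffding's inequality \cite{Hoe} says that $|S|\le pN-u$ has probability at most $e^{-2u^2/N}$ for $u\geq0$. This gives (1).

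It also shows that the members of $\mcD$ of size greater than $pN-s$ have total measure at least $\epsilon/2$. Each of them has measure at most $p^{pN-s}(1-p)^{N-pN+s}$, because $p\le\frac12$. This gives (3).

For (2), choose $\lfloor j/k\rfloor$ independent uniform $k$-sets, and enlarge their union at random to a $j$-set. The result is uniformly distributed, and it belongs to $\mcD$ only if all the $k$-sets do. Thus $\phi_j\le\phi_k^{\lfloor j/k\rfloor}$. Put $\eta=(1-\phi_k)/2$, so that $\eta\le\frac12$ and $\phi_k\le1-\eta$. Then
$$\phi_j\le2(1-\eta)^{j/k}\le2(1-\eta/k)^j.$$
Taking expectations yields $\epsilon\le2(1-p\eta/k)^N\le2e^{-pN\eta/k}$, which is (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
Let $Z$ be a level set with $\rk(Z)\geq2^{N-2}$. Order the sets $S$ of each size by the value of $\sum_{i\in S}2^i$. Call $S$ \emph{standard} if $x_S|_Z$ is not a linear combination of the classes $x_{S'}|_Z$ with $S'$ earlier than $S$. There are $\rk_k(Z)$ standard sets of size $k$.

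If $S$ is not standard and $i\notin S$, then multiplying the relation by $x_i$ shows that $S\cup\{i\}$ is not standard. The standard sets therefore form a down-closed family. Apply Lemma \ref{lem:down}(1) to it with $p=\frac12$ and $\epsilon=\frac14$.
\end{proof}

\subsection{Fibers of arbitrary codimension}

To use Axiom (D2), we cover $\RR^q$ by small cubes and label them with random subsets of $[N]$. There is no bound on the number of cubes, so a union bound is not available. Instead we arrange that distant labels are independent, and use the Lov\'asz Local Lemma \cite{EL} in the following form \cite[Corollary 5.1.2]{AS}.

\begin{lemma}[Local Lemma]\label{lem:lll}
Consider finitely many events, each of probability at most $\epsilon$. Suppose that each is mutually independent of all but at most $D$ of the others, and that $e\,\epsilon(D+1)\le1$. Then with positive probability none of the events occurs.
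\end{lemma}

Let $V=\ZZ^q\times\{0,\dots,q\}$. For $v=(n,c)\in V$, we call $n(v)=n$ the \emph{position} of $v$ and $c(v)=c$ its \emph{color}. Put $\eta=1/(4q+4)$ and
$$Q_v=\prod_{j=1}^q\Bigl[\,n_j+\frac c{q+1}+\eta,\ \ n_j+1+\frac c{q+1}-\eta\,\Bigr].$$

The interiors of these cubes cover $\RR^q$. Indeed, each coordinate of a point lies within $\eta$ of $\ZZ+c/(q+1)$ for at most one color $c$, and there are more colors than coordinates.

Call distinct $v,w\in V$ \emph{adjacent} if $Q_v\cap Q_w\neq\emptyset$. Adjacent elements have different colors. They also satisfy $\|n(v)-n(w)\|_\infty\le1$, because $Q_v\subset\prod_j(n_j,n_j+2)$.

For an integer $L\geq1$, set
$$p_L=\frac1{q+1}\Bigl(\frac{2L-1}{2L+1}\Bigr)^q,\qquad \epsilon_L=\frac1{e\,(q+1)(4L+1)^q}.$$
Bernoulli's inequality gives
\begin{equation}\label{eqn:pL}
\frac{1-q/L}{q+1}\le p_L\le\frac1{q+1}.
\end{equation}

\begin{lemma}\label{lem:labels}
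There is a random family $(S_v)_{v\in V}$ of subsets of $[N]$ such that:
\begin{enumerate}
\item each $S_v$ has law $\mu_{p_L}$;
\item $S_v\cap S_w=\emptyset$ whenever $v$ and $w$ are adjacent;
\item $S_v$ is independent of the family of all $S_w$ with $\|n(v)-n(w)\|_\infty>2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a random subset $\Omega\subset V$. Give every point of $\ZZ^q$ a priority, uniform in $[0,1]$, and a color, uniform in $\{0,\dots,q\}$. All these choices are independent, and we discard the null event that two priorities coincide.

Let $a(v)$ be the lattice point of highest priority in the box $n(v)+[-L,L]^q$. Put $v$ in $\Omega$ if $a(v)$ lies in the smaller box $n(v)+[-L+1,L-1]^q$ and has color $c(v)$. This event has probability $p_L$, and it depends only on the choices made in the larger box.

Suppose that adjacent elements $v$ and $w$ both lie in $\Omega$. Their positions differ by at most $1$ in each coordinate, so each of $a(v)$ and $a(w)$ lies in both of the larger boxes. Comparing priorities gives $a(v)=a(w)$. Then $c(v)=c(w)$, which is a contradiction.

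Now take independent copies $\Omega_1,\dots,\Omega_N$ of $\Omega$, and let $S_v=\{i : v\in\Omega_i\}$. The three properties follow.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $\mcD$ be a support system on $X$, let $f\colon X\to\RR^q$ be continuous, and let $L\geq1$. Then some fiber $Z$ of $f$ satisfies $\mu_{p_L}(\mcD(Z))>\epsilon_L$.
\end{proposition}

\begin{proof}
Suppose not. By (D1) and compactness, each $y\in f(X)$ has an open neighborhood $U_y$ such that $\mu_{p_L}(\mcD(Z'))\le\epsilon_L$ for every closed $Z'\subset f^{-1}(U_y)$. Every set of sufficiently small diameter that meets $f(X)$ is contained in some $U_y$. After multiplying $f$ by a large constant, we may assume that this applies to the cubes $Q_v$.

Let $V_0$ be the finite set of those $v$ for which $Z_v=f^{-1}(Q_v)$ is nonempty. The interiors of the $Z_v$ cover $X$, and $\mu_{p_L}(\mcD(Z_v))\le\epsilon_L$ for all $v\in V_0$.

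Take the random sets of Lemma \ref{lem:labels}. For $v\in V_0$, the event $S_v\in\mcD(Z_v)$ has probability at most $\epsilon_L$. The number of $w\in V$ with $\|n(v)-n(w)\|_\infty\le2L$, including $v$ itself, is $(q+1)(4L+1)^q$. By Lemma \ref{lem:lll}, there is an outcome in which $S_v\notin\mcD(Z_v)$ for every $v\in V_0$. If $v\neq w$ and $Z_v$ meets $Z_w$, then $v$ and $w$ are adjacent, so $S_v\cap S_w=\emptyset$. This contradicts (D2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}, parts (1)--(3)]
Each part comes from Proposition \ref{prop:fiber} for a suitable $L$, together with (\ref{eqn:pL}) and Lemma \ref{lem:down}.

For (1), take $L=2q$. Then $p_L$ and $\epsilon_L$ depend only on $q$, and Lemma \ref{lem:down}(2) applies.

For (2), take $L=\lceil2q/\delta\rceil$. Then $p_L\geq(1-\delta/2)/(q+1)$ and $4L+1\le13q/\delta$. For $k$ in the stated range we have $p_LN-k\geq\delta N/(2q+2)$. When $N$ is large, Lemma \ref{lem:down}(1) gives
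$$\phi_k(\mcD(Z))\geq\frac{\epsilon_L}2\geq\frac{\delta^q}{2e\,(q+1)(13q)^q}.$$

For (3), take $L=\lceil\sqrt N\rceil$. Then $p_L=1/(q+1)-O_q(N^{-1/2})$ and $\ln(2/\epsilon_L)=O_q(\log N)$. Hence $h(p_L)N=h(1/(q+1))N-O_q(\sqrt N)$, and the number $s$ in Lemma \ref{lem:down}(3) is $O_q(\sqrt{N\log N})$. That lemma gives the claim.
\end{proof}

\section{Maps with small fibers}\label{sec:small}

Both of our constructions rest on one observation.

\begin{lemma}\label{lem:miss}
Let $Z\subset T^N$ be closed and let $S\neq\emptyset$. If the projection $Z\to T^S$ is not surjective, then $x_S|_Z=0$.
\end{lemma}

\begin{proof}
The complement of a point in $T^S$ has no cohomology in degree $|S|$.
\end{proof}

The first construction is modeled on the ``tribes'' function of Ben-Or and Linial \cite{BL}. It completes the proof of Theorem \ref{thm:one}.

\begin{proposition}\label{prop:tribes}
For all large $N$ there is an even continuous function on $T^N$ whose level sets $Z$ all satisfy $|\mcD(Z)|\le(\frac14+2N^{-1/3})2^N$.
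\end{proposition}

\begin{proof}
Let $b=\lceil\frac23\log_2N\rceil$, let $m=\lfloor N/b\rfloor$, and let $a=2^{-b}$. Choose disjoint sets $B_1,\dots,B_m\subset[N]$ of size $b$. Define
$$g_j(\theta)=\max_{i\in B_j}|\theta_i|,\qquad f=\min\Bigl(m+1,\ \min_{1\le j\le m}\bigl(j+(m+1)g_j\bigr)\Bigr).$$
The values of $f$ lie in $[1,m+1]$. Fix such a value $t$, let $Z=f^{-1}(t)$, and suppose $S\in\mcD(Z)$. Lemma \ref{lem:miss} imposes two restrictions on $S$.

First, $S$ contains no $B_j$ with $j<t$. For such $j$ we have $g_j>0$ on $Z$, so if $B_j\subset S$ then the projection of $Z$ to $T^S$ misses the origin.

Second, if $t<m+1$ then $S$ is disjoint from some $B_j$ with $j\le t$. At each point of $Z$ there is a $j\le t$ with $g_j=(t-j)/(m+1)<\pi$. So if $S$ met all these $B_j$, the projection of $Z$ to $T^S$ would miss $(\pi,\dots,\pi)$.

We now estimate the probability that a uniformly random $S$ satisfies these restrictions. If $t=m+1$, it is $(1-a)^m\le e^{-ma}$, which tends to $0$ as $N\to\infty$. If $t<m+1$, let $r$ be the number of indices $j<t$. At most one further index satisfies $j\le t$, so the probability is at most
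$$(1-a)^r-(1-2a)^r+a.$$
Since $(1-a)^2-(1-2a)=a^2$, we have $(1-2a)^r\geq(1-a)^{2r}-ra^2$. With $u=(1-a)^r$, the probability is therefore at most
$$u-u^2+ma^2+a\le\tfrac14+2N^{-1/3}.$$
\end{proof}

The second construction is an explicit version of the skeleton maps used in the theory of Urysohn width \cite{GroW}. It completes the proof of Theorem \ref{thm:all}.

\begin{proposition}\label{prop:quantiles}
There is an even continuous map $T^N\to\RR^q$ such that no fiber projects onto $T^S$ when $|S|>N/(q+1)$. Its fibers $Z$ satisfy
$$\rk(Z)\le|\mcD(Z)|\le\sum_{k\le N/(q+1)}\binom Nk\le2^{h(1/(q+1))N}.$$
\end{proposition}

\begin{proof}
Let $t_1\le\dots\le t_N$ be the numbers $|\theta_i|$ in increasing order. Put $t_0=0$, and $t_j=\pi$ for $j>N$. Let $m=\lfloor N/(q+1)\rfloor+1$, and consider the map
$$f=(t_m,t_{2m},\dots,t_{qm}).$$
Since $(q+1)m>N$, we have $t_{(q+1)m}=\pi$. On a nonempty fiber, the $q+1$ open intervals $(t_{jm},t_{(j+1)m})$, $0\le j\le q$, are therefore fixed, and at least one of them is nonempty. Choose $\tau$ in such an interval.

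At any point of the fiber, at most $m-1$ of the numbers $|\theta_i|$ lie in that interval. If $|S|\geq m$, the projection of the fiber to $T^S$ thus misses $(\tau,\dots,\tau)$. The inequalities follow from Lemma \ref{lem:miss} and the usual entropy bound for binomial sums.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:even}]
A fiber $Z$ of an even map is invariant under the group $(\ZZ/2)^N$ generated by the coordinate reflections. So the kernel of $H^*(T^N)\to H^*(Z)$ is a subrepresentation. The classes $x_S$ are eigenvectors with pairwise distinct characters, because $-1\neq1$ in $\FF$. The kernel is therefore spanned by the $x_S$ that it contains, and $\rk_k(Z)$ equals the number of $k$-sets in $\mcD(Z)$. The limit follows from Theorem \ref{thm:all}(3) and Proposition \ref{prop:quantiles}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
Composition with the map $T^N\to[0,1]^N$ given by $\theta\mapsto(|\theta_i|/\pi)_i$ identifies continuous maps on the cube with even continuous maps on the torus. A fiber in the cube projects onto $[0,1]^S$ if and only if the corresponding fiber $Z$ in the torus projects onto $T^S$. By Lemma \ref{lem:miss}, this happens for every $S\in\mcD(Z)$. Now apply Theorem \ref{thm:all}(3) and Proposition \ref{prop:quantiles}.
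\end{proof}

\section{Cohomology satisfies the axioms}\label{sec:proofs}

It remains to prove Theorem \ref{thm:axioms}. We use two standard facts about \v Cech cohomology \cite[Chapter 6]{Spa}. The cohomology of a closed subset of a manifold is the direct limit of the cohomology of its open neighborhoods, and any two closed subsets have a Mayer--Vietoris sequence.

\subsection{The correlation inequality}

Let $G$ be a compact connected Lie group. Write $H=H^*(G)$ and $d=\dim H$, and let $H^+$ be the ideal of classes of positive degree.

\begin{lemma}\label{lem:harris}
For any homogeneous ideals $I,J\subset H$,
$$d\cdot\dim H/(I+J)\ \geq\ \dim H/I\cdot\dim H/J .$$
\end{lemma}

\begin{proof}
Identify $H^*(G\times G)$ with the graded tensor product $H\otimes H$. The homeomorphism $\sigma(g,g')=(g,g^{-1}g')$ of $G\times G$ carries the diagonal onto $G\times\{1\}$. Define an algebra homomorphism $\psi\colon H\to H\otimes H$ by $\psi(x)=\sigma^*(1\otimes x)$.

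The kernel of restriction to $G\times\{1\}$ is the ideal generated by $1\otimes H^+$. Hence the kernel of restriction to the diagonal is the ideal generated by $\psi(H^+)$. Restriction to the diagonal is the multiplication map $H\otimes H\to H$.

Let $M=(H/I)\otimes(H/J)$, regarded as an $H$-module through $\psi$. By the previous paragraph, multiplication induces an isomorphism
$$M/\psi(H^+)M\cong H/(I+J).$$
Since $H^+$ is nilpotent, any lift of a basis of this quotient generates $M$ as an $H$-module. Thus $\dim M\le d\cdot\dim H/(I+J)$.
\end{proof}

\begin{proposition}\label{prop:size}
The function $\nu(Z)=\rk(Z)/d$ is a correlated size on $G$.
\end{proposition}

\begin{proof}
Let $I(Z)$ be the kernel of $H\to H^*(Z)$. It is a homogeneous ideal, and $\rk(Z)=\dim H/I(Z)$. Axiom (S1) is clear. Since $I(Z)$ is finite dimensional, all its elements vanish on a single open neighborhood $O$ of $Z$. Then $I(Z)\subset I(Z')$ for every closed $Z'\subset O$, which proves (S2).

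Suppose $A\cup B=G$. Classes $x\in I(A)$ and $y\in I(B)$ vanish on two open sets that cover $G$, so $xy=0$. Thus $I(A)$ and $I(B)$ are orthogonal for the Poincar\'e pairing of the closed orientable manifold $G$. It follows that $\dim I(A)+\dim I(B)\le d$, which is (S3).

Finally, let $x\in I(A\cap B)$. The classes $x|_A\in H^*(A)$ and $0\in H^*(B)$ agree on $A\cap B$. By Mayer--Vietoris, there is a class $y\in H$ with $y|_A=x|_A$ and $y|_B=0$. Then $x=(x-y)+y$ lies in $I(A)+I(B)$. The reverse inclusion is clear, so
$$I(A\cap B)=I(A)+I(B).$$
Axiom (S4) now follows from Lemma \ref{lem:harris}.
\end{proof}

\subsection{Gluing null-homotopies}

To prove (D2) we multiply null-homotopies, so we need a model in which products are strictly compatible. Whether $x_S$ vanishes on a set is unaffected by extending the coefficient field. We may therefore assume that $\FF$ is a prime field.

For $S\subset[N]$, let $\Sigma^S$ be the smash product of the coordinate circles indexed by $S$, with $\Sigma^\emptyset$ the $0$-sphere. Let $K_S$ be the space of finite formal $\FF$-linear combinations of points of $\Sigma^S$, with the base point set equal to $0$. We use the following facts from \cite{McC}. The space $K_S$ is an Eilenberg--Mac Lane space $K(\FF,|S|)$, and the inclusion $\Sigma^S\to K_S$ represents a generator of reduced cohomology. For disjoint $S$ and $S'$, the bilinear map
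$$K_S\times K_{S'}\to K_{S\cup S'}$$
induced by the smash product is continuous in the compactly generated topology.

Because the circles are labeled by elements of $[N]$, a product of several factors with disjoint index sets does not depend on their order or bracketing. Let $\xi_S$ be the composite $T^N\to T^S\to\Sigma^S\to K_S$ when $S\neq\emptyset$, and let $\xi_\emptyset=1$. Then $\xi_S$ represents $\pm x_S$, and $\xi_S\,\xi_{S'}=\xi_{S\cup S'}$ for disjoint $S$ and $S'$.

\begin{proposition}\label{prop:system}
The families $\mcD(Z)=\{S : x_S|_Z\neq0\}$ form a support system on $T^N$.
\end{proposition}

\begin{proof}
These families are down-closed, and (D1) follows from the argument for (S2) above. Let $Z_v$ and $S_v$ be as in (D2), and suppose that $x_{S_v}$ vanishes on $Z_v$ for every $v$. We will deduce that $x_{[N]}=0$ on $T^N$, which is false.

Let $O_v$ be the interior of $Z_v$, and discard those $v$ for which it is empty. Each remaining $S_v$ is nonempty. Since $x_{S_v}$ vanishes on the manifold $O_v$, there is a homotopy
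$$F_v\colon O_v\times[0,1]\to K_{S_v},\qquad F_v(\theta,0)=\xi_{S_v}(\theta),\quad F_v(\theta,1)=0.$$
Choose continuous functions $\rho_v\colon T^N\to[0,1]$ such that the support of $\rho_v$ is a compact subset of $O_v$ and $\max_v\rho_v=1$ everywhere.

For $\theta\in T^N$, let $A(\theta)$ be the set of $v$ such that $\theta$ lies in the support of $\rho_v$. The sets $S_v$ with $v\in A(\theta)$ are pairwise disjoint. Let $R(\theta)$ be the complement of their union in $[N]$, and define
$$F(\theta,t)=\xi_{R(\theta)}(\theta)\cdot\prod_{v\in A(\theta)}F_v\bigl(\theta,t\rho_v(\theta)\bigr)\ \in K_{[N]}.$$

To see that $F$ is continuous, fix $\theta_0$. For $\theta$ near $\theta_0$ we have $A(\theta)\subset A(\theta_0)$, and $\theta\in O_v$ for all $v\in A(\theta_0)$. If $v$ lies in $A(\theta_0)$ but not in $A(\theta)$, then $\rho_v(\theta)=0$, and so $F_v(\theta,t\rho_v(\theta))=\xi_{S_v}(\theta)$. The value of $F(\theta,t)$ is therefore unchanged if we replace $A(\theta)$ and $R(\theta)$ by $A(\theta_0)$ and $R(\theta_0)$. The resulting expression is continuous near $\theta_0$.

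At $t=0$ we have $F=\xi_{[N]}$. At $t=1$, for each $\theta$ one of the factors is $F_v(\theta,1)=0$, so $F=0$. Thus $\xi_{[N]}$ is null-homotopic, and $x_{[N]}=0$.
\end{proof}

Propositions \ref{prop:size} and \ref{prop:system} together prove Theorem \ref{thm:axioms}.

\section{Relationship to earlier work}\label{sec:related}

\subsection{Gromov's inequalities}

The problem comes from \cite{Gro}, as does the idea of attaching to a closed set the ideal of classes that vanish on it. Gromov obtains (\ref{eqn:gromov}) by following these ideals through the sublevel and superlevel sets of $f$ and applying an isoperimetric inequality in the exterior algebra. Proposition \ref{prop:quarter} keeps that outline but uses Lemma \ref{lem:harris} as its algebraic input. For monomial ideals in an exterior algebra, that lemma is the inequality of Harris \cite{Har} and Kleitman \cite{Kle}. Its proof for general ideals uses the shear map familiar from the theory of Hopf algebras.

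In codimension $q$, Gromov shows by a Lusternik--Schnirelmann argument that some fiber carries a nonzero class of degree $\lfloor N/(q+1)\rfloor$. One such coordinate product, together with its divisors, gives $|\mcD(Z)|\geq2^{\lfloor N/(q+1)\rfloor}$. Theorem \ref{thm:all} finds a positive proportion of all the coordinate products of nearly that degree on a single fiber. For $q=2$, it raises the base of the exponential from $2^{1/3}\approx1.26$ to the optimal value $3/2^{2/3}\approx1.89$.

\subsection{Width in low degrees}

Using a filling technique, Alagalingam \cite{Ala} proved the sharp bound $\rk_1\geq N-q$ for some fiber of any map $T^N\to\RR^q$. Coordinate projections are thus optimal in degree one. Propositions \ref{prop:tribes} and \ref{prop:quantiles} show that, for large $N$, they are not optimal for the total rank in any codimension. Alagalingam's theorem concerns linear independence for arbitrary maps, and it is not implied by Theorem \ref{thm:all}.

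\subsection{Covering theorems}

Corollary \ref{cor:cube} is a relative of Lebesgue's covering theorem. Karasev \cite{Kar} proved results of that kind by pulling back to toric varieties and multiplying cohomology classes. Our passage from the cube to the torus is in the same spirit, but our aim is to count the faces onto which a single fiber projects.

\subsection{Probabilistic tools}

The cover by cubes in $q+1$ colors is the standard one from dimension theory; see \cite{Ost}. The random priorities in Lemma \ref{lem:labels} are adapted from the random partitions of Calinescu, Karloff and Rabani \cite{CKR}. Krauthgamer and Lee \cite{KL} combined local random partitions with the Local Lemma in their work on embeddings of graphs. The sampling argument in Lemma \ref{lem:down}(2) is a standard way to prove the threshold theorem of Bollob\'as and Thomason \cite{BT}.

\end{document}
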